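\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newcounter{res}[section]
\numberwithin{res}{section}
\newtheorem{theorem}[res]{Theorem}
\newtheorem{lemma}[res]{Lemma}
\newtheorem{proposition}[res]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[res]{Definition}
\newtheorem{remark}[res]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ftwo}{\mathbb{F}_2}
\newcommand{\pig}{\mathbb{P}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rk}{\operatorname{rk}}
\let\emptyset\varnothing

\title[Localized state spaces of unoriented $SL(4)$ webs]{Localized state spaces of unoriented $SL(4)$ webs without skein relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evaluation of unoriented $SL(4)$ foams assigns a module, the state space, to each planar web. Khovanov, Przytycki, Robert and Silvero showed that, once the discriminant is inverted, this module is free and its rank counts the 4-colorings of the web. We give a direct proof, with no skein relations and no induction on webs. It rests on one construction: a colored web bounds a colored foam, obtained from the cylinder over the web by attaching some of its faces. The proof identifies the localized state space with the module of $S_4$-equivariant functions on the set of colorings.
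\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Foams are singular surfaces that serve as cobordisms between planar graphs, called webs. From a rule for evaluating closed foams, the universal construction \cite{BHMV} produces a state space for every web, and these spaces are the building blocks of combinatorial link homology \cite{Kho04,RW}. Robert and Wagner \cite{RW} gave such a rule as a sum over colorings of the foam.

Their formula has unoriented versions in characteristic two. Khovanov and Robert \cite{KR} developed the $SL(3)$ version as a combinatorial counterpart of the instanton homology of Kronheimer and Mrowka \cite{KM}. The $SL(4)$ version is due to Khovanov, Przytycki, Robert and Silvero \cite{KPRS}. Its ground ring $R$ consists of the symmetric polynomials in four variables over $\ftwo$. Let $R_\delta$ be obtained from $R$ by inverting the discriminant. The main result \cite[Theorem~5.3]{KPRS} says that the state space $\tau_\delta(\Gamma)$ of any web $\Gamma$ over $R_\delta$ is free, with
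\[
\rk_{R_\delta}\tau_\delta(\Gamma)=t_4(\Gamma)=t_{q=1}(\Gamma).
\]
Here $t_4(\Gamma)$ counts the colorings of $\Gamma$, and $t_q(\Gamma)$ is the graded Euler characteristic of a free resolution of the state space over $R$.

The proof in \cite{KPRS}, the only one we know of, is recursive. It lists local relations for $t_4$ and shows by induction that they determine $t_4$. It then lifts the relations to state spaces, through a list of foam identities and three 4-periodic complexes that split over $R_\delta$.

The present paper replaces all of these steps. A foam with boundary $\Gamma$ defines an $S_4$-equivariant function on the colorings of $\Gamma$, and we show directly that this identifies $\tau_\delta(\Gamma)$ with the module of all equivariant functions. Rank and freeness can be read off from this description.

In Section~\ref{sec_webs} a coloring of a web is converted into a labeling of its faces by a group of order eight. In Section~\ref{sec_foams} we attach the faces with nonzero label to the cylinder over the web and obtain a colored foam bounding it. In Section~\ref{sec_state} dots on this foam are used to single out the given coloring. Section~\ref{sec_local} concludes by averaging over $S_4$. Only definitions are taken from \cite{KPRS}.

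Several ingredients are borrowed. Evaluation of a foam relative to a coloring of its boundary comes from \cite[Section~3.2]{KR}, where it is used to prove finite generation. Isolating colorings by interpolation polynomials is familiar from deformed link homology \cite{Lee,Gor,BNM,RoWe}. The face labeling is the duality between flows and colorings of Tait and Tutte \cite{Tut}, and the averaging is Galois descent. Proposition~\ref{prop_poly}, which is needed only for $t_{q=1}$, follows the argument of \cite{RW,KR}.

Our contribution is the bounding foam of Proposition~\ref{prop_bound} and the observation that it suffices to determine the state space. The closest bounding results we know concern edge 3-colorings. Carpentier \cite{Car} works in the dual language and extends 4-colored triangulations from the sphere to the ball by coning and induction. Gille and Robert \cite[Proposition~2.4]{GR} construct spanning foams in the 4-ball.

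The grading of state spaces over $R$, and the question from \cite{KPRS} of whether they are free before localization, are not addressed here.

\section{Webs and 4-colorings}\label{sec_webs}

Elements of $\pig=\{1,2,3,4\}$ are called \emph{pigments}. We abbreviate $\{i,j\}$ to $ij$.

\begin{definition}\label{def_web}
A \emph{web} $\Gamma\subset\R^2$ is a finite plane graph, circles allowed, each of whose edges is \emph{thin} (of thickness 1) or \emph{thick} (of thickness 2). A vertex is either trivalent, with thicknesses $112$ or $222$, or is a \emph{defect}, where two thick edges meet. A \emph{coloring} gives each edge a subset of $\pig$ whose size is the thickness, so that the colors at a vertex have the form
\begin{equation}\label{eq_rules}
(i,\ j,\ ij),\qquad (ij,\ ik,\ jk),\qquad (ij,\ kl),
\end{equation}
respectively, with $\{i,j,k,l\}=\pig$. The set of colorings is $\col(\Gamma)$, and $t_4(\Gamma)=|\col(\Gamma)|$.
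\end{definition}

Subsets of $\pig$ form a group under symmetric difference. Let $G\cong(\mathbb Z/2)^3$ be its quotient by $\{\emptyset,\pig\}$, so that the \emph{class} $[I]\in G$ remembers the subset $I$ up to complement. The nonzero elements of $G$ are the four \emph{thin} classes $[i]$ and the three \emph{thick} classes $[ij]=[kl]$. If three nonzero classes add up to zero, then they are distinct and an even number of them are thin. Hence they are
\begin{equation}\label{eq_triples}
[i],\ [j],\ [ij]\qquad\text{or}\qquad [12],\ [13],\ [23].
\end{equation}

The \emph{faces} of $\Gamma$ are the components of $\R^2\setminus\Gamma$.

\begin{lemma}\label{lem_faces}
Given $c\in\col(\Gamma)$, one can label the faces $f$ by elements $h(f)\in G$ so that the unbounded face has label $0$ and the labels on the two sides of each edge $e$ add up to $[c(e)]$. In particular, these two labels differ.
\end{lemma}

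\begin{proof}
Take a generic path from the unbounded face to $f$, and let $h(f)$ be the sum of $[c(e)]$ over its crossings with edges $e$. By \eqref{eq_rules} the classes around any vertex add up to zero. As $2G=0$ and the plane is simply connected, the sum does not depend on the path.
\end{proof}

\section{Foams and their evaluation}\label{sec_foams}

We recall the setting of \cite[Section~3]{KPRS}. A closed \emph{foam} is a compact polyhedron in $\R^3$ that looks locally like a disk, like three sheets meeting along a \emph{seam}, or like the cone over the complete graph $K_4$, whose apex is a \emph{singular vertex}. Its facets are thin or thick, and each seam has type $112$ or $222$. At a singular vertex the thin edges of $K_4$ therefore form a 4-cycle, a triangle or the empty set. These three types of vertices are denoted $1^42^2$, $1^32^3$ and $2^6$, and all are allowed. A foam carries the following additional data.
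\begin{itemize}
\item \emph{Defect lines}, which are curves in the closure of the thick facets. Together with the seams they cut the foam into \emph{regions}. A defect line may pass from one thick sheet to another across a $222$ seam or through a $1^42^2$ vertex (see the pictures in \cite[Lemmas~3.16 and 3.17]{KPRS}). The foams we construct use only these two kinds of crossings.
\item \emph{Dots} in the regions. In a region of thickness $t$, a dot is labeled by a symmetric polynomial over $\ftwo$ in $t$ variables.
\item A \emph{Kempe-specification} at each $2^6$ vertex. It selects one of the two $S_4$-orbits of colorings of the thick web $K_4$.
\end{itemize}
A \emph{coloring} of a foam $F$ gives each region a subset of $\pig$ whose size is the thickness. It must follow \eqref{eq_rules} along seams and defect lines and must respect the Kempe-specifications. These conditions are local and invariant under $S_4$. The set of colorings is denoted $\col(F)$.

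Foams with boundary lie in $\R^2\times[0,1]$ and are cylinders over webs near the two boundary planes. We write $U\colon\emptyset\to\Gamma$ if the bottom web is empty and the top web is $\Gamma$. A coloring $b$ of $U$ restricts to a coloring $b|_\Gamma$ of $\Gamma$.

\subsection{Foam evaluation}

Put
\[
A=\ftwo[X_1,X_2,X_3,X_4],\qquad R=A^{S_4},\qquad \delta=\prod_{i<j}(X_i+X_j)\in R,
\]
\[
A_\delta=A[\delta^{-1}],\qquad R_\delta=R[\delta^{-1}]=(A_\delta)^{S_4}.
\]
Each $X_i+X_j$ with $i\neq j$ is a unit of $A_\delta$.

For a colored foam $(F,c)$ and $i\ne j$, let $F_{ij}(c)$ be the closure of the union of the regions $r$ with $|c(r)\cap\{i,j\}|=1$. This condition is unchanged across a defect line, and it holds for zero or two sheets at a seam. So $F_{ij}(c)$ is a surface; near a singular vertex it is empty or the cone over a cycle of $K_4$. If $F$ is closed, then $F_{ij}(c)$ is a closed surface in $\R^3$ and has even Euler characteristic.

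Evaluate the label of each dot, lying in a region $r$, at the variables $X_i$ with $i\in c(r)$, and let $P(F,c)$ be the product of the results. The \emph{evaluation} of a closed foam is
\begin{equation}\label{eq_eval}
\tau(F)=\sum_{c\in\col(F)}\frac{P(F,c)}{Q(F,c)},\qquad
Q(F,c)=\prod_{i<j}(X_i+X_j)^{\chi(F_{ij}(c))/2}.
\end{equation}
Permuting the pigments permutes the variables in $P$ and $Q$, so $\tau(F)\in R_\delta$.

\subsection{Bounding a colored web}

\begin{proposition}\label{prop_bound}
For every web $\Gamma$ and every $c\in\col(\Gamma)$ there are a foam $U\colon\emptyset\to\Gamma$ without dots and a coloring $b$ of $U$ with $b|_\Gamma=c$.
\end{proposition}

\begin{proof}
\emph{Step 1: the polyhedron.} With $h$ as in Lemma~\ref{lem_faces}, set
\[
U=\Bigl(\Gamma\times[\tfrac12,1]\Bigr)\ \cup\bigcup_{h(f)\neq0}\overline f\times\{\tfrac12\}.
\]
This set is compact, since the unbounded face is left out. The local models need checking only at points $(x,\frac12)$ with $x\in\Gamma$. Near $x$, the web cuts the plane into two or three sectors. Their labels are distinct, so at most one sector is left out. There are four cases, where a defect counts as a point of an edge:
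\begin{center}
\begin{tabular}{l|l|l}
 & no sector left out & one sector left out\\ \hline
$x$ on an edge & seam point & point of a bent disk\\
$x$ a trivalent vertex & singular vertex & point of a bent seam
\end{tabular}
\end{center}

Label the complement of $U$ in $\R^2\times[0,1]$ by $h(f)$ on $f\times(\frac12,1]$ and by $0$ elsewhere. This labeling is locally constant, and the two sides of a facet have different labels. Their sum is a nonzero element of $G$, the \emph{class} of the facet. Make the facet thin or thick according to its class. The three classes at a seam add up to zero, so by \eqref{eq_triples} every seam has type $112$ or $222$. The facet below an edge $e$ has class $[c(e)]$.

\smallskip
\emph{Step 2: the coloring.} We must now represent each class by a subset of $\pig$. A thin facet of class $[i]$ gets the color $i$. A thick facet has two complementary candidates, and we may switch between them by drawing a defect line.

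For a pigment $l$, every class has exactly one representative that omits $l$. Call this choice of representatives \emph{$l$-free}. By \eqref{eq_triples}, on any part of $U$ where the class $[l]$ does not occur, the $l$-free choice obeys \eqref{eq_rules} with no defect lines. Near the top of $U$ we use $c$, with vertical defect lines through the defects of $\Gamma$. We then color neighborhoods of the singular vertices, neighborhoods of the seams, and the rest of the facets, in this order.

\emph{Singular vertices.} If some thin class $[l]$ is absent at the vertex, use the $l$-free choice. At a $2^6$ vertex, take the Kempe-specification that this coloring satisfies. If all four thin classes are present, the vertex has type $1^42^2$, with thin sheets colored $i,j,k,l$ in cyclic order. One thick sheet needs the colors $ij$ and $kl$ along its two seams, and the other needs $jk$ and $li$. A defect line through the vertex, bisecting both thick sheets, achieves this.

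\emph{Seams.} Along a $112$ seam the colors $i,j,ij$ are forced, so they agree with the choices at its ends. Along a $222$ seam the possible colorings are exactly the four $l$-free choices. On a circle use any of them, and on an interval whose ends agree use their common choice. Otherwise one end is $l$-free and the other is $k$-free with $k\neq l$. The three sheets are then colored $(ij,ik,jk)$ at the first end and $(ij,jl,il)$ at the second. Exactly two colors are complemented, so we let one defect line cross the seam, from the second sheet to the third.

\emph{Facets.} What remains of a thick facet of class $[I]$ is a compact surface. The ends of the defect lines drawn so far divide its boundary into arcs and circles colored $I$ or $\pig\setminus I$. Push those colored $\pig\setminus I$ slightly into the surface, keeping their endpoints fixed, and declare the resulting curves to be defect lines. Color the strips they cut off by $\pig\setminus I$ and the rest by $I$.
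\end{proof}

\subsection{Absence of denominators}

The next statement is part of the foundations of the theory \cite[Proposition~3.9]{KPRS}. We use it only in Section~\ref{sec_tq}. For completeness we include the usual proof by Kempe moves \cite{RW,KR}.

\begin{proposition}\label{prop_poly}
For every closed foam $F$ one has $\tau(F)\in R$.
\end{proposition}

\begin{proof}
Since $\tau(F)\in R_\delta$ is symmetric, it suffices to show that it has no pole along $\pi=X_1+X_2$. Let $s=(1\,2)\in S_4$. Fix a coloring $c$, and let $\Sigma_1,\dots,\Sigma_m$ be the components of $F_{12}(c)$. For $J\subset\{1,\dots,m\}$, form $c_J$ by applying $s$ to the colors on the $\Sigma_a$ with $a\in J$. Colors outside $F_{12}(c)$ are fixed by $s$, so $c_J$ agrees near each point with $c$ or with $sc$. It is therefore a coloring, with the same surface $F_{12}$. The families $\{c_J\}_J$ partition $\col(F)$.

Applying $s$ on $\Sigma_a$ preserves $F_{12}$ and $F_{34}$, exchanges $F_{1k}\cap\Sigma_a$ with $F_{2k}\cap\Sigma_a$ for $k=3,4$, and changes nothing outside $\Sigma_a$. Whatever is done on the other components, it thus multiplies $1/Q$ by
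\[
\rho_a=\prod_{k=3,4}\Bigl(\frac{X_1+X_k}{X_2+X_k}\Bigr)^{n_{ak}},\qquad
2n_{ak}=\chi(F_{1k}(c)\cap\Sigma_a)-\chi(F_{2k}(c)\cap\Sigma_a).
\]
Here $n_{ak}$ is an integer, because $\chi(F_{1k})$ is even before and after the move. Write $P(F,c)=P_0P_1\cdots P_m$, where $P_a$ comes from the dots on $\Sigma_a$ and $P_0$ from the remaining dots. Then
\[
\sum_J\frac{P(F,c_J)}{Q(F,c_J)}=\frac{P_0}{Q(F,c)}\prod_{a=1}^m\bigl(P_a+\rho_a\,s(P_a)\bigr).
\]
Each of the $m$ factors on the right vanishes at $X_1=X_2$. The exponent of $\pi$ in $Q(F,c)$ is $\sum_a\chi(\Sigma_a)/2\le m$, so there is no pole.
\end{proof}

\section{State spaces}\label{sec_state}

Fix a web $\Gamma$. For foams $U,V\colon\emptyset\to\Gamma$, let $\overline VU$ be the closed foam obtained by gluing the mirror image of $V$ on top of $U$.

\begin{definition}
The \emph{state space} $\tau(\Gamma)$ is the free $R$-module on the foams $\emptyset\to\Gamma$, modulo those combinations $\sum_m a_mU_m$ for which $\sum_m a_m\tau(\overline VU_m)=0$ for all $V$. The same construction with coefficients in $R_\delta$ gives $\tau_\delta(\Gamma)$.
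\end{definition}

Let $M$ be the $A_\delta$-module of all functions $\col(\Gamma)\to A_\delta$. The group $S_4$ acts on $M$ by $(\sigma\varphi)(c)=\sigma(\varphi(\sigma^{-1}c))$, and the invariants $M^{S_4}$ are the equivariant functions.

For $c\in\col(\Gamma)$, the edges $e$ with $|c(e)\cap\{i,j\}|=1$ form disjoint circles. Let $d_{ij}(c)$ be their number. If $b$ is a coloring of $U\colon\emptyset\to\Gamma$ with $b|_\Gamma=c$, these circles are the boundary of $U_{ij}(b)$. Capping them by disjoint disks above $\Gamma$ gives a closed surface in $\R^3$, so $\chi(U_{ij}(b))+d_{ij}(c)$ is even. Define $\Phi_U\in M$ by
\[
\Phi_U(c)=\sum_{b|_\Gamma=c}\frac{P(U,b)}{Q(U,b)},\qquad
Q(U,b)=\prod_{i<j}(X_i+X_j)^{(\chi(U_{ij}(b))+d_{ij}(c))/2}.
\]
As before, permuting the pigments permutes the variables, so $\Phi_U\in M^{S_4}$.

\begin{lemma}\label{lem_glue}
For all foams $U,V\colon\emptyset\to\Gamma$,
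\[
\tau(\overline VU)=\sum_{c\in\col(\Gamma)}w(c)\,\Phi_V(c)\,\Phi_U(c),\qquad
w(c)=\prod_{i<j}(X_i+X_j)^{d_{ij}(c)}.
\]
\end{lemma}

\begin{proof}
A coloring of $\overline VU$ is a pair of colorings $b$ of $U$ and $b'$ of $V$ with a common restriction $c$ to $\Gamma$. Its numerator in \eqref{eq_eval} is $P(U,b)P(V,b')$. Euler characteristics add when surfaces are glued along circles, so its denominator is $Q(U,b)Q(V,b')/w(c)$.
\end{proof}

\begin{lemma}\label{lem_span}
The functions $\Phi_U$ span $M$ over $A_\delta$.
\end{lemma}

\begin{proof}
Given $c\in\col(\Gamma)$, take $U$ and $b$ from Proposition~\ref{prop_bound}. To each region $r$ of $U$, of thickness $t$, attach the polynomial
\[
\prod_{n=1}^{t}\ \prod_{k\notin b(r)}(Y_n+X_k).
\]
It is symmetric in $Y_1,\dots,Y_t$, hence an $A$-linear combination of labels of dots. Expanding the product over all regions gives coefficients $a_m\in A$ and dotted copies $U_m$ of $U$ such that, for every $b'\in\col(U)$,
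\[
\sum_m a_mP(U_m,b')=\prod_r\ \prod_{i\in b'(r)}\ \prod_{k\notin b(r)}(X_i+X_k).
\]
If $b'\ne b$, some $b'(r)$ contains a pigment outside $b(r)$, and the product is zero. If $b'=b$, the product is a unit of $A_\delta$. The denominators $Q$ are units and do not depend on the dots. Hence $\sum_m a_m\Phi_{U_m}$ takes a unit value at $c$ and vanishes at every other coloring. Such functions span $M$.
\end{proof}

\section{Localization}\label{sec_local}

We use three textbook facts. The ring of polynomials in $Y_1,\dots,Y_n$ is free over its subring of symmetric polynomials, on the $n!$ monomials $Y_1^{a_1}\cdots Y_n^{a_n}$ with $0\le a_i<i$ \cite[Chapter~IV, \S6]{Bou}. Over a positively graded polynomial algebra over a field, such as $R$, finitely generated graded projective modules are free, and finitely generated graded modules have finite resolutions by graded free modules of finite rank \cite[Chapter~19]{Eis}.

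\subsection{Freeness and rank}

\begin{theorem}\label{thm_main}
For any web $\Gamma$, the assignment $U\mapsto\Phi_U$ induces an isomorphism
\[
\tau_\delta(\Gamma)\cong M^{S_4},
\]
and this $R_\delta$-module is free of rank $t_4(\Gamma)$.
\end{theorem}

\begin{proof}
The bilinear form on $M$ in Lemma~\ref{lem_glue} is diagonal, with unit entries $w(c)$. By Lemma~\ref{lem_span}, only the zero function is orthogonal to all $\Phi_V$. Consequently, for $a_m\in R_\delta$,
\begin{equation}\label{eq_kernel}
\sum_m a_m\tau(\overline VU_m)=0\ \text{ for all }V
\quad\Longleftrightarrow\quad\sum_m a_m\Phi_{U_m}=0.
\end{equation}
So the map $\tau_\delta(\Gamma)\to M^{S_4}$ is well defined and injective.

For surjectivity, put $\theta=X_1^3X_2^2X_3/\delta$. In characteristic two the Vandermonde identity reads $\sum_{\sigma\in S_4}\sigma(\theta)=1$. Given $\varphi\in M^{S_4}$, use Lemma~\ref{lem_span} to write $\varphi=\sum_m a_m\Phi_{U_m}$ with $a_m\in A_\delta$. As $\varphi$ and the $\Phi_{U_m}$ are invariant,
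\[
\varphi=\sum_{\sigma\in S_4}\sigma(\theta\varphi)
=\sum_m\Bigl(\sum_{\sigma\in S_4}\sigma(\theta a_m)\Bigr)\Phi_{U_m}.
\]
The coefficients in parentheses lie in $R_\delta$, as required.

An equivariant function is determined by its values at one coloring $c$ from each orbit, and the value at $c$ can be any element fixed by the stabilizer $H_c$. Thus
\[
M^{S_4}\cong\bigoplus_{c\in\col(\Gamma)/S_4}A^{H_c}[\delta^{-1}].
\]
Divide $\pig$ into blocks, placing two pigments together when they belong to exactly the same sets $c(e)$. Then $H_c$ is the product of the symmetric groups of the blocks. Taking monomial bases block by block, we see that $A$ has a homogeneous basis over $A^{H_c}$ with $|H_c|$ elements, one of which is $1$. Hence $A^{H_c}$ is a graded direct summand of the free $R$-module $A$ of rank $24$. It is therefore free over $R$, and its rank is $24/|H_c|$, the size of the orbit of $c$. Summing over the orbits gives $t_4(\Gamma)$.
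\end{proof}

\subsection{The quantum invariant at \texorpdfstring{$q=1$}{q=1}}\label{sec_tq}

In \cite{KPRS} the module $\tau(\Gamma)$ is graded by the degree of foams, and $t_q(\Gamma)$ is the alternating sum of the graded ranks in a finite free resolution $L_\bullet$ of $\tau(\Gamma)$. Its value
\[
t_{q=1}(\Gamma)=\sum_n(-1)^n\rk_RL_n
\]
does not involve the grading.

\begin{theorem}\label{thm_tq}
For any web $\Gamma$, the $R$-module $\tau(\Gamma)$ is finitely generated, so that $t_q(\Gamma)$ is defined, and
\[
t_{q=1}(\Gamma)=\rk_{R_\delta}\tau_\delta(\Gamma)=t_4(\Gamma).
\]
\end{theorem}

\begin{proof}
By \eqref{eq_kernel}, $\tau(\Gamma)$ is the $R$-span of the $\Phi_U$ in $M$, and $\tau_\delta(\Gamma)$ is their $R_\delta$-span. Hence $\tau(\Gamma)[\delta^{-1}]=\tau_\delta(\Gamma)$.

Choose finitely many foams $V_1,\dots,V_N$ whose functions span $M$ over $A_\delta$. The map $U\mapsto(\tau(\overline{V_k}\,U))_{k}$ sends $\tau(\Gamma)$ into $R^N$ by Proposition~\ref{prop_poly}, and it is injective by Lemma~\ref{lem_glue}. Since $R$ is noetherian, $\tau(\Gamma)$ is finitely generated, and so it has a finite free resolution $L_\bullet$. Localization is exact, so $L_\bullet[\delta^{-1}]$ resolves $\tau_\delta(\Gamma)$. The alternating sum of its ranks is therefore $\rk_{R_\delta}\tau_\delta(\Gamma)$, which equals $t_4(\Gamma)$ by Theorem~\ref{thm_main}.
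\end{proof}

Theorems~\ref{thm_main} and \ref{thm_tq} together give \cite[Theorem~5.3]{KPRS} in full.

\begin{thebibliography}{BHMV95}

\bibitem[BHMV95]{BHMV}
C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel.
Topological quantum field theories derived from the Kauffman bracket.
\emph{Topology}, 34(4):883--927, 1995.

\bibitem[BNM06]{BNM}
D.~Bar-Natan and S.~Morrison.
The Karoubi envelope and Lee's degeneration of Khovanov homology.
\emph{Algebr. Geom. Topol.}, 6:1459--1469, 2006.

\bibitem[Bou90]{Bou}
N.~Bourbaki.
\emph{Algebra II, Chapters 4--7}.
Springer, 1990.

\bibitem[Car12]{Car}
R.~P. Carpentier.
Extending triangulations of the 2-sphere to the 3-disk preserving a 4-coloring.
\emph{Pacific J. Math.}, 257(2):257--266, 2012. arXiv:1101.5537.

\bibitem[Eis95]{Eis}
D.~Eisenbud.
\emph{Commutative algebra with a view toward algebraic geometry}.
Graduate Texts in Mathematics 150, Springer, 1995.

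\bibitem[Gor04]{Gor}
B.~Gornik.
Note on Khovanov link cohomology, 2004. arXiv:math/0402266.

\bibitem[GR18]{GR}
C.~Gille and L.-H. Robert.
A signature invariant for knotted Klein graphs, 2018. arXiv:1803.08025.

\bibitem[Kho04]{Kho04}
M.~Khovanov.
sl(3) link homology.
\emph{Algebr. Geom. Topol.}, 4:1045--1081, 2004.

\bibitem[KM19]{KM}
P.~B. Kronheimer and T.~S. Mrowka.
Tait colorings, and an instanton homology for webs and foams.
\emph{J. Eur. Math. Soc.}, 21(1):55--119, 2019.

\bibitem[KPRS23]{KPRS}
M.~Khovanov, J.~H. Przytycki, L.-H. Robert, and M.~Silvero.
A topological theory for unoriented $SL(4)$ foams, 2023. arXiv:2307.00674.

\bibitem[KR21]{KR}
M.~Khovanov and L.-H. Robert.
Foam evaluation and Kronheimer--Mrowka theories.
\emph{Adv. Math.}, 376:107433, 2021. arXiv:1808.09662.

\bibitem[Lee05]{Lee}
E.~S. Lee.
An endomorphism of the Khovanov invariant.
\emph{Adv. Math.}, 197(2):554--586, 2005.

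\bibitem[RW16]{RoWe}
D.~E.~V. Rose and P.~Wedrich.
Deformations of colored $\mathfrak{sl}(N)$ link homologies via foams.
\emph{Geom. Topol.}, 20(6):3431--3517, 2016. arXiv:1501.02567.

\bibitem[RW20]{RW}
L.-H. Robert and E.~Wagner.
A closed formula for the evaluation of foams.
\emph{Quantum Topol.}, 11(3):411--487, 2020. arXiv:1702.04140.

\bibitem[Tut54]{Tut}
W.~T. Tutte.
A contribution to the theory of chromatic polynomials.
\emph{Canad. J. Math.}, 6:80--91, 1954.

\end{thebibliography}

\end{document}
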